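\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\renewcommand{\@biblabel}[1]{#1.}
\makeatother

\newtheorem{De}{\sc Definition}[section]
\newtheorem{Ex}{\sl Example}[section]
\newtheorem{Rem}{\sl Remark}[section]
\newtheorem{Sa}{\sc Proposition}[section]
\newtheorem{Le}[Sa]{\sc Lemma}
\newtheorem{Th}[Sa]{\sc Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sec}[1]{\stepcounter{section}
\begin{center}\Large \thesection. #1\end{center}}

\begin{document}

\begin{center}
{\sf \Large A Short Proof of the First Fundamental Theorem\\
for Quantum Binary Invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Leitenberger proved that the $U_q(gl(2,\RR))$-invariants of the braided
algebra of homogeneous coordinates are generated by bracket symbols
whenever $q$ is not a root of unity. We derive this theorem directly from
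the defining relations. The operator $FE$ annihilates the invariants, but
modulo terms with one more bracket it acts as a nonzero scalar.
No polarisation, basis theorem, dimension count or complete reducibility
is needed.
\end{abstract}

\Sec{INTRODUCTION}

This article contains a short proof of the main theorem of Leitenberger's
quantum invariant theory of binary forms (\cite{Le}, Theorem 3.6):
if $q$ is not a root of unity, then every invariant of the braided algebra
$H_I$ is a polynomial in the bracket symbols $(ij)$.
Its classical model is the first fundamental theorem for $SL(2)$
(cf. \cite{We}).

The proof in \cite{Le} defines polarisation operators on a PBW basis,
shows that they commute with the quantum group, and establishes an identity
of Capelli type. It also uses that $H_I$ is an iterated Ore extension and
so has no zero divisors. A double induction completes the argument.

A second route lifts the invariants to tensor powers of the
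two-dimensional module by complete reducibility. One then needs the quantum
version of the theorem of Rumer, Teller and Weyl on invariant tensors
(cf. \cite{RTW,Ku,FK}). For related theorems in higher rank we refer to
Strickland \cite{St} and to Lehrer, Zhang and Zhang \cite{LZZ}. For
transcendental $q$, Goodearl and Lenagan \cite{GL} deduce theorems of this
kind from their classical counterparts.

The argument closest to ours is Lu's recent proof for classical
$SU(2)$-invariant tensors \cite{Lu}. There, exchanging two adjacent letters
of a word produces a bracket, and this bracket is taken out of a Haar
integral. Such a use of an averaging operator goes back to Hilbert
\cite{Hi}.

We also exchange adjacent letters, but we need no averaging operator.
Let $B$ be the algebra generated by the brackets, and let $W_m$ be spanned
by the words with $m$ letters $x$ and $m$ letters $y$.
Two geometric sums lead to the inclusion
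\[ (FE-[m][m+1])\,BW_m\subseteq BW_{m-1}. \]
An element of $BW_m$ which is annihilated by $E$ therefore lies in
$BW_{m-1}$, and after $m$ steps in $B$.

Section 2 recalls the definitions. The proof occupies Sections 3.1 and 3.2
and relies on no cited result. In Section 3.3 we read off a formula for
the bracket expansion of an invariant.

\Sec{PRELIMINARIES}

We keep the notation of \cite{Le}. Let $q$ be a nonzero complex number with
a fixed square root $q^{\frac12}$. The condition $|q|=1$ of \cite{Le} will
not be needed. We put
\[ [n]:=q^{n-1}+q^{n-3}+\dots+q^{1-n}. \]
Since $(q-q^{-1})[n]=q^n-q^{-n}$, we have $[n]\neq0$ if $q^{2n}\neq1$.

Let $I$ be any totally ordered set, and let $A_I$ be the free unital
$\CC$-algebra on the letters $x_i,y_i$, $i\in I$. The generator $K$ of
$U_q(gl(2,\RR))$ acts on $A_I$ as an algebra automorphism. On the letters,
the generators $K,E,F$ act by
\begin{equation}\label{letters}
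\begin{array}{lll}
Kx_i=q^{-\frac12}x_i,\qquad & Ex_i=q^{\frac12}y_i,\qquad & Fx_i=0,\\
Ky_i=q^{\frac12}y_i, & Ey_i=0, & Fy_i=q^{-\frac12}x_i.
\end{array}
\end{equation}
For $X=E,F$ and a word $z_1\cdots z_n$ one sets
\begin{equation}\label{words}
X(z_1\cdots z_n)=\sum_{r=1}^n
K^{-1}(z_1\cdots z_{r-1})\,X(z_r)\,K(z_{r+1}\cdots z_n).
\end{equation}
Equivalently, $X(ab)=X(a)K(b)+K^{-1}(a)X(b)$. The remaining generator $L$
multiplies a word of length $n$ by $q^{\frac n2}$; it only records the
degree.

The algebra $H_I$ is the quotient of $A_I$ by the relations
$x_iy_i=qy_ix_i$ for all $i$ and
\begin{equation}\label{rel}
\begin{array}{ll}
x_jx_i=q^2x_ix_j,\qquad & y_jx_i=qx_iy_j,\\
x_jy_i=qy_ix_j+(q^2-1)x_iy_j,\qquad & y_jy_i=q^2y_iy_j
\end{array}
\end{equation}
for $i<j$. The action passes to $H_I$ (cf. Remark 2.1).

\begin{De}\rm
An element $a\in H_I$ is {\it invariant} if $Ea=Fa=0$ and $Ka=a$.
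The space of these elements is denoted by $H_I^{Inv}$.
\end{De}

For an invariant $b$ and any $a\in H_I$, the product rule gives
\begin{equation}\label{linear}
E(ba)=b\,E(a),\qquad F(ba)=b\,F(a).
\end{equation}
In particular $H_I^{Inv}$ is a subalgebra.

\begin{Ex}\rm
By (\ref{words}) we have
\begin{gather*}
E(x_iy_j)=qy_iy_j,\qquad E(y_ix_j)=y_iy_j,\\
F(x_iy_j)=x_ix_j,\qquad F(y_ix_j)=q^{-1}x_ix_j.
\end{gather*}
Hence the {\it bracket}
\[ (ij):=q^{-\frac12}x_iy_j-q^{\frac12}y_ix_j \]
is annihilated by $E,F$ and fixed by $K$, already in $A_I$.
In $H_I$ we have $(ii)=0$.
\end{Ex}

\begin{Rem}\rm
For completeness we check that the action on $H_I$ is well defined.
The relation $(ii)=0$ is covered by Example 2.1. Let $r_1,\dots,r_4\in A_I$
be the left sides minus the right sides of (\ref{rel}), read row by row.
They are eigenvectors of $K$ and $L$. Example 2.1 and the formulas
$E(x_ix_j)=y_ix_j+qx_iy_j$, $F(y_iy_j)=x_iy_j+q^{-1}y_ix_j$, all valid for
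arbitrary $i,j$, give
\begin{align*}
E:\ (r_1,r_2,r_3,r_4)&\mapsto(r_2+qr_3,\ r_4,\ qr_4,\ 0),\\
F:\ (r_1,r_2,r_3,r_4)&\mapsto(0,\ q^{-1}r_1,\ r_1,\ q^{-1}r_2+r_3).
\end{align*}
So the ideal of relations is stable.
\end{Rem}

A word has {\it type} $(s,t)$ if it contains $s$ letters $x$ and $t$
letters $y$, with arbitrary indices. The relations preserve the type, so
$H_I$ is graded by it. Let $W_m$ be the component of type $(m,m)$;
thus $W_0=\CC$. We call a word {\it ordered} if its indices increase weakly
from left to right. Letters with the same index may stand in any order.

\begin{Le}\label{span}
The space $W_m$ is spanned by the ordered words of type $(m,m)$.
\end{Le}

{\it Proof.} A word which is not ordered contains one of the left sides of
(\ref{rel}). Substituting the right side lowers the number of inversions
in the sequence of indices. $\bullet$

\Sec{THE GENERATORS OF $H_I^{Inv}$}

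A bracket inside an ordered word can be moved to the front. This is a part
of \cite{Le}, Lemma 3.1, and we include the proof.

\begin{Le}\label{move}
Let $k\le i\le j$ and $z\in\{x_k,y_k\}$. Then $(ij)\,z=\lambda\,z\,(ij)$
in $H_I$, where $\lambda$ is a power of $q$.
\end{Le}

{\it Proof.} Since $(ii)=0$, we may assume $i<j$. First let $z=x_k$.
For $k<i$ the first row of (\ref{rel}) gives $\lambda=q^3$. For $k=i$ we
get $\lambda=q$, because
\[ x_iy_j\,x_i=q\,x_i\,x_iy_j,\qquad
   y_ix_j\,x_i=q^2y_ix_ix_j=q\,x_i\,y_ix_j. \]
Applying $E$ to $(ij)x_k=\lambda x_k(ij)$ gives the same identity for
$y_k$. $\bullet$

\begin{flushleft}
3.1 \it The operator $FE$
\end{flushleft}

\begin{Sa}\label{key}
For $m\ge1$ we have
\[ (FE-[m][m+1])\,W_m\ \subseteq\ \sum_{i<j}\,(ij)\,W_{m-1}. \]
\end{Sa}

{\it Proof.} We first calculate without indices, in the free algebra $A$
on one pair $x,y$, with the action (\ref{letters}), (\ref{words}).
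Let $\equiv$ denote congruence modulo the two-sided ideal generated by
$c:=q^{-\frac12}xy-q^{\frac12}yx$. By Example 2.1 and the product rule,
this ideal is stable under $E$ and $F$. From (\ref{words}) and
$yx\equiv q^{-1}xy$ we obtain
\begin{align*}
E(x^my^m)&=\sum_{r=0}^{m-1}q^{r+1}\,x^r\,y\,x^{m-1-r}y^m
   \ \equiv\ q\,[m]\,x^{m-1}y^{m+1},\\
F(x^{m-1}y^{m+1})&=\sum_{r=0}^{m}q^{m-1-r}\,x^{m-1}y^r\,x\,y^{m-r}
   \ \equiv\ q^{-1}[m+1]\,x^my^m.
\end{align*}
Every word $w\in A$ of type $(m,m)$ is congruent to a multiple of
$x^my^m$. Hence $FEw\equiv[m][m+1]w$, that is,
\begin{equation}\label{free}
FEw-[m][m+1]\,w=\sum_{u,v}\alpha_{u,v}\;u\,c\,v
\end{equation}
with words $u,v$ and scalars $\alpha_{u,v}$. The left side has type
$(m,m)$, so we may keep only the terms in which $uv$ has type $(m-1,m-1)$.

Now fix indices $i_1\le\dots\le i_{2m}$. Attaching the index $i_r$ to the
$r$-th letter of each word defines a linear map from the degree $2m$ part
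of $A$ to $H_I$. It commutes with $E$ and $F$, because the rules
(\ref{letters}), (\ref{words}) neither change the indices nor depend on
them. It sends $ucv$ to an element $u'(ij)v'$, where $i\le j$ and all
indices in $u'$ are at most $i$. By Lemma \ref{move} this is a multiple of
$(ij)u'v'\in(ij)W_{m-1}$, and it vanishes if $i=j$.

Thus the image of (\ref{free}) proves the assertion for every ordered word
of type $(m,m)$. By Lemma \ref{span} these words span $W_m$. $\bullet$

\begin{Rem}\rm
The two sums are instances of the familiar action on the quantum plane
(cf. \cite{Ka} and \cite{Le}, Eq. (3)). On $W_m$ the operator $FE$ is the
Casimir operator up to an additive constant. For $q=1$, Eq. (\ref{free})
also follows from Dirac's expression of the total spin by transpositions
(cf. \cite{Di}).
\end{Rem}

\begin{flushleft}
3.2 \it The main Theorem
\end{flushleft}

\begin{Th}\label{main}
Suppose that $q^{2d}\neq1$ for every integer $d\ge1$. Then the brackets
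$(ij)$, $i,j\in I$, generate the algebra $H_I^{Inv}$.
\end{Th}

{\it Proof.} Let $B$ be the unital subalgebra generated by the brackets.
By Example 2.1 we have $B\subseteq H_I^{Inv}$. Write $BW_m$ for the span
of the products $ba$ with $b\in B$, $a\in W_m$. Proposition \ref{key} and
(\ref{linear}) give
\begin{equation}\label{descent}
(FE-[m][m+1])\,BW_m\subseteq BW_{m-1}\qquad(m\ge1).
\end{equation}

Let $f$ be invariant. The operator $K$ acts on elements of type $(s,t)$ by
$q^{\frac{t-s}2}$, which equals $1$ only for $s=t$. So $f$ is a finite sum
of components in the spaces $W_m$. Since $FE$ preserves each $W_m$, it
annihilates each component. It therefore suffices to show that
$g\in BW_m$ and $FEg=0$ imply $g\in B$.

For $m=0$ this is clear. For $m\ge1$, (\ref{descent}) gives
$[m][m+1]\,g\in BW_{m-1}$. As $[m][m+1]\neq0$, we have $g\in BW_{m-1}$, and
induction on $m$ completes the proof. $\bullet$

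\begin{flushleft}
3.3 \it The bracket expansion
\end{flushleft}

Proposition \ref{key} holds for every $q\neq0$. Iterating it gives a
procedure for writing an invariant in terms of brackets. We put
$[n]!:=[1][2]\cdots[n]$ and
\[ D_m:=\prod_{k=1}^m\bigl([k][k+1]-FE\bigr). \]

\begin{Sa}\label{proj}
(i) The operator $D_m$ maps $W_m$ into the span of the products of $m$
brackets.

\noindent
(ii) If $[m+1]!\neq0$, then $\frac{1}{[m]!\,[m+1]!}D_m$ is a projection of
$W_m$ onto $W_m\cap H_I^{Inv}$. In particular the products of $m$ brackets
span this space.
\end{Sa}

{\it Proof.} (i) Apply the factors in the order $k=m,m-1,\dots,1$. By
Proposition \ref{key} and (\ref{linear}), each of them splits off one
bracket.

\noindent
(ii) By (i) the image consists of invariants. On an invariant, $FE$
vanishes and $D_m$ acts as the scalar $[m]!\,[m+1]!$. $\bullet$

\begin{Ex}\rm
For $m=1$ we have $([2]-FE)\,x_1y_2=q^{-\frac12}(12)$. For $m=2$ we find
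\begin{gather*}
FE(x_1^2y_2^2)=q^2[2]\,x_1^2y_2^2+[2]^2x_1y_1x_2y_2,\\
([2][3]-FE)\,x_1^2y_2^2=q^{-\frac12}[2]^2\,x_1(12)y_2
 =q^{-\frac32}[2]^2\,(12)\,x_1y_2.
\end{gather*}
Hence $D_2(x_1^2y_2^2)=q^{-2}[2]^2(12)^2$. If $[3]!\neq0$, the projection
of $x_1^2y_2^2$ is $\frac{1}{q^2[3]}(12)^2$.
\end{Ex}

\begin{Rem}\rm
Proposition \ref{proj} (ii) also applies if $q^2$ is a root of unity of
order greater than $m+1$, and if $q=1$. For $q=1$ the projection is
L\"owdin's projector onto spin zero (cf. \cite{Lo}), and we recover the
classical first fundamental theorem for $SL(2)$.
\end{Rem}

\end{document}
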